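\documentclass{article}
\usepackage{amsmath,amssymb,enumerate,a4}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\par\medbreak}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}

\title{Universality of the deflation time under Wilkinson's shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eigenvalues of a real symmetric matrix are usually computed by reducing it to tridiagonal form and iterating $QR$ steps with \textit{Wilkinson's shift}. The \textit{deflation time} is the number of steps needed to bring the lowest off-diagonal entry below a tolerance $\eps$. Experiments of Pfrang, Deift and Menon indicate that, for a large random matrix, its law does not depend on the law of the entries. Theorems of this kind have been available for algorithms without shifts. We prove one for Wilkinson's shift, with the reduction which fixes the last coordinate vector. It covers all Wigner matrices with subexponential entries, random signs included, and holds in total variation, uniformly in $0<\eps\le 1/2$. When the order $n$ is large and $n\eps$ is small, the deflation time is distributed as $\lceil\log_3(L^{-1}\log(1/n\eps))\rceil$ for a universal random variable $L$. The proof extends the dynamics of shifted steps to infinite spectra and runs it on the sine process.
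\end{abstract}

\medbreak
{\noindent\bf MSC-class:} 65F15, 60B20, 37N30.

\section{Introduction}

This paper concerns the number of iterations that the shifted $QR$ algorithm spends on a large random matrix before it isolates an eigenvalue. Arithmetic is exact throughout. The algorithm is described below, and random matrix theory enters through a few quoted results.

Let $T$ be a real symmetric tridiagonal matrix of order $n$. Given a \textit{shift} $s\in\RR$, factor $T-sI=QR$ with $Q$ orthogonal and $R$ upper triangular. The \textit{step} $F_s(T)=Q^\ast TQ$ is again tridiagonal and has the same spectrum. Wilkinson's step $F_\omega$ takes for $s$ the eigenvalue $\omega(T)$ of the trailing $2\times2$ block which is nearest to $T_{n,n}$; ties may be broken in any way. Once $|T_{n,n-1}|$ falls below a tolerance $\eps$, the entry $T_{n,n}$ is accepted as an eigenvalue. This is \textit{bottom deflation}.

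For $\|T\|\le1$, deflation takes $O(\log(1/\eps))$ steps (\cite{HP}). Leite, Saldanha and Tomei \cite{LST} showed that, if no three eigenvalues are in arithmetic progression, then near deflation all but a bounded number of steps are cubic. Their constants depend on the spectrum, and in the presence of a progression cubic convergence can be lost (\cite{LST2}). These results do not tell how many steps a typical large matrix needs.

A \textit{Wigner ensemble} is a sequence of real symmetric $n\times n$ matrices $H$ for which the variables $\sqrt n\,H_{i,j}$, $i\le j$, are independent. The off-diagonal ones share a law of mean $0$ and variance $1$, and the diagonal ones share a law of mean $0$ and positive variance. Both laws have subexponential tails and do not depend on $n$. Reduce $H$ to a tridiagonal matrix $T_0$ by an orthogonal conjugation which fixes $e_n$, as Householder's method does when started from the last column. Set
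\[ T_{k+1}=F_\omega(T_k),\qquad \beta_{n,k}=|(T_k)_{n,n-1}|,\qquad \tau_n(\eps)=\min\{k: \beta_{n,k}\le\eps\}. \]

Pfrang, Deift and Menon \cite{PDM} observed numerically that the fluctuations of deflation times are \textit{universal}: they depend on the algorithm but not on the Wigner ensemble. Their experiments covered the Toda algorithm, unshifted $QR$ and $QR$ with Wilkinson's shift, and many other algorithms were later found to behave likewise (\cite{DMOT}). Deift and Trogdon proved universality of the time needed to isolate an extreme eigenvalue for the Toda algorithm (\cite{DT1}) and, on sample covariance matrices, for unshifted $QR$ and the power methods (\cite{DT2}). Those iterations have explicit solutions, and the time is governed by one gap at the edge of the spectrum. Wilkinson's iteration is the one used in practice. It is discontinuous, has no explicit solution and converges to an eigenvalue in the bulk, and we know of no earlier universality theorem for it.

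We show that the whole sequence of bottom entries is universal.

\begin{theo}\label{theo:orbit}
There are positive random variables $L,b_1,b_2,\ldots$, whose laws have no atoms and which satisfy $\log(1/b_k)=3^kL+O(k)$ almost surely, with the following property. Every Wigner ensemble can be coupled with them so that, in probability as $n\to\infty$,
\[ \sqrt n\,\beta_{n,1}\to b_1,\qquad \sup_{k\ge2}\;3^{-k}\,\bigl|\log(n\beta_{n,k})-\log b_k\bigr|\to0 . \]
\end{theo}

The variables $b_k$ come from running Wilkinson's iteration on the $\mathrm{Sine}_1$ process with independent $\chi^2_1$ weights. Let $\tau_n^\ast(\eps)$ be the position of the first term of $b_1/\sqrt n,\ b_2/n,\ b_3/n,\ldots$ which does not exceed $\eps$. Its law does not involve the ensemble. Write $d_{TV}$ for the total variation distance between laws.

\begin{theo}\label{theo:time}
For every Wigner ensemble,
\[ \lim_{n\to\infty}\;\sup_{0<\eps\le1/2}\;d_{TV}\bigl(\tau_n(\eps),\tau_n^\ast(\eps)\bigr)=0 . \]
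\end{theo}

No centering or scaling is needed, and no relation between $\eps$ and $n$ is assumed. When the tolerance is finer than the spacing of the eigenvalues, the variable $L$ alone decides the outcome.

\begin{theo}\label{theo:L}
For every Wigner ensemble and every sequence $\eps_n>0$ with $n\eps_n\to0$,
\[ d_{TV}\left(\tau_n(\eps_n),\;\left\lceil\log_3\frac{\log(1/(n\eps_n))}{L}\right\rceil\right)\to0 . \]
\end{theo}

Thus the deflation time is $\log_3\log(1/(n\eps))$ plus a tight fluctuation.

Three limits of these statements should be kept in mind. They concern laws and not moments. They concern the bottom entry, whereas \cite{PDM} stops at the first small off-diagonal entry and reports that, with shifts, this is nearly always the bottom one. Finally, the reduction fixes $e_n$; a reduction which fixes $e_1$ feeds the algorithm a different spectral measure, and we do not treat it.

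\smallskip

Following \cite{LST}, we obtain cubic convergence by avoiding ties and arithmetic progressions. There, the smooth step is separated from the discontinuous strategy, whose singular support is the set of ties. Near deflation the step is written in \textit{tubular coordinates}, in which the base moves as it would under a perfect shift and the fiber contracts cubically; height functions control the passage through the remaining region. We set up similar coordinates with constants depending only on the eigenvalues next to the target, so that they survive the limit $n\to\infty$.

Two further points are needed. First, the limiting orbit must avoid the singular support, and $L$ must have no atoms. Both follow from an identity: in logarithms of the norming constants, Wilkinson's step has Jacobian determinant $3$. Second, the first shift depends on the matrix, so that local universality at a given energy does not apply to it. We show that the spectrum seen from this shift is nevertheless typical. Here we use scaling limits of resolvents and averages against the Poisson kernel, following Aizenman and Warzel \cite{AW}.

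\smallskip

In Section 2 we express steps in terms of spectral measures, and in Section 3 we introduce tubular coordinates. Section 4 defines the iteration on infinite spectra and proves that it is stable. The local spectrum of a Wigner matrix is described near an independent energy in Section 5 and near the first shift in Section 6. The three theorems are proved in Section 7. Section 8 rules out two stronger statements. A Fourier estimate is left to the Appendix.

\section{Steps and spectral measures}

Let $\mu$ be the spectral measure of $T$ at $e_n$; it sees only the lowest unreduced block of $T$. The last column of $Q$ is parallel to $(T-sI)^{-1}e_n$. Hence, if $s$ is not an atom, the measure of $F_s(T)$ is
\begin{equation}\label{eq:step}
\hat\mu=\varrho^2(y-s)^{-2}\mu,\qquad \varrho^{-2}=\int(y-s)^{-2}\,d\mu .
\end{equation}
Hats will always denote quantities after a step.

For a probability measure $\mu$ with at least three atoms, let $a$ be the mean and $b^2$ the variance, and set
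\[ a'=a+b^{-2}\!\int(y-a)^3d\mu,\qquad P(y)=(y-a)(y-a')-b^2,\qquad b'=\|P\|/b, \]
with the norm of $L^2(\mu)$. Then $P$ is the monic orthogonal polynomial of degree two. By the three-term recurrence, $a,b,a',b'$ are $T_{n,n}$, $|T_{n,n-1}|$, $T_{n-1,n-1}$, $|T_{n-1,n-2}|$. Wilkinson's shift $s$ is the root of $P$ nearest to $a$, and we call the other root $s'$. The shift is a smooth function of the first three moments except at a \textit{tie}, $a=a'$. Since $P(a)=-b^2$, we have $|a-s|\le b\le|a-s'|$. Orthogonality gives
\begin{equation}\label{eq:gauss}
\int(y-s)(y-s')^2\,d\mu=0,\qquad \int(y-s)^2(y-s')\,d\mu=0 .
\end{equation}

These formulas define Wilkinson's step for measures whose support is infinite, closed and discrete. The next lemma is the estimate of \cite{HP}, restated for measures. It provides the height function $b^2b'$.

\begin{lemma}\label{lemma:height}
If $\mu$ has finite fourth moment and its Wilkinson shift $s$ is not an atom, then
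\[ \hat b^2\hat b'\le b^2b'/\sqrt2,\qquad \hat b^3\le b^2b',\qquad |\hat a-s|\le\sqrt2\,b . \]
\end{lemma}

\proof
The functions $y-s$ and $P$ are orthogonal, and their inner products with $1/(y-s)$ are $1$ and $a-s'$. By Bessel's inequality,
\[ \frac1{\varrho^2}\ge\frac1{b^2+(a-s)^2}+\frac{(a-s')^2}{(bb')^2}\ge\frac1{2b^2}+\frac1{b'^2}. \]
Thus $\varrho^2\le2b^2$ and $\varrho^2\le bb'/\sqrt2$. In $L^2(\hat\mu)$ the norm of $y-s$ is $\varrho$, so $\hat b\le\varrho$ and $|\hat a-s|\le\varrho$. The norm of $(y-s)(y-a)$ is $\varrho b$, and $\hat P$ has least norm among monic quadratics, so $\hat b\hat b'\le\varrho b$. The three claims follow.
\qed

Now keep the atoms $y_j$ fixed and let their masses depend on a parameter, with logarithmic derivatives $\eta_j$. Normalizing factors do not affect the shift and may be ignored. In the next lemma all series are assumed to converge absolutely.

\begin{lemma}\label{lemma:three}
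If there is no tie and $s$ is not an atom, then
\begin{equation}\label{eq:tangent}
\dot s=\sum_jd_j\eta_j,\qquad \hat\eta_j=\eta_j+\frac{2\dot s}{y_j-s},\qquad \sum_j\frac{d_j}{y_j-s}=1,
\end{equation}
where $d_j=\mu\{y_j\}(y_j-s)(y_j-s')^2/\int(y-s')^2d\mu$. Moreover, the relations \eqref{eq:tangent} turn any nonzero linear form $\sum c_j\hat\eta_j$ into a nonzero linear form in $\eta$.
\end{lemma}

\proof
Differentiate the first identity in \eqref{eq:gauss}. The coefficient of $\dot s'$ is $-2\int P\,d\mu=0$, and we obtain $\dot s$. The second relation comes from \eqref{eq:step} and the third from the definition of $d_j$.

Put $t_j=1/(y_j-s)$. The form in $\eta$ has coefficients $c'=c+2\langle c,t\rangle d$, so that $\langle c',t\rangle=3\langle c,t\rangle$. If $c'=0$ then $\langle c,t\rangle=0$, and hence $c=0$.
\qed

\section{Tubular coordinates}

Fix $\kappa\in(0,1)$. We say that $\mu$ is \textit{$\kappa$-separated} at an atom, which we translate to $0$, if the other atoms $z_1,z_2,z_3,\ldots$ satisfy
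\[ \kappa\le|z_1|,\qquad |z_1|+\kappa\le|z_2|\le1/\kappa,\qquad |z_2|+\kappa\le|z_j|\quad(j\ge3). \]
There may be finitely or infinitely many of them. Let $r_j=\mu\{z_j\}/\mu\{0\}$. A step with shift $s$ acts by
\begin{equation}\label{eq:r}
\hat r_j=r_j\,s^2/(z_j-s)^2 .
\end{equation}
For small $s$, the ratios $r_i/r_j$ move almost as they would under the perfect shift $s=0$. They are our coordinates on the base, and $r_2$ is the coordinate on the fiber. Set
\[ w=\frac{r_2}{r_1},\qquad u=\frac1{r_2}\sum_{j\ge3}r_j|z_j|^3,\qquad \Delta=r_1+w+u . \]

For a single finite matrix, the cubic law below is classical (\cite{Parlett}, Chapter 8). What we need is that all constants in this section depend only on $\kappa$.

\begin{prop}\label{prop:tube}
There are $\Delta_0>0$ and $\theta<1$ such that the following holds for every $\kappa$-separated $\mu$ with $\Delta<\Delta_0$.
\begin{enumerate}[(a)]
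\item There is no tie, the shift is not an atom, and $\hat\Delta\le\theta\Delta$.
\item There is a number $L(\mu)>0$ such that, after $k$ Wilkinson steps,
\[ \log(1/b_k)=3^kL(\mu)+\tfrac12\log w+O(k+1). \]
\item If $(\log r_j)_j$ moves with a velocity $\alpha$ which is continuous in $\ell^\infty$, then $L(\mu)$ is of class $C^1$. Its derivative is $\sum c_j\alpha_j$, where $\sum|c_j|<\infty$ and $c_2\ne0$.
\end{enumerate}
\end{prop}

\proof
The moments of order $l=1,2,3$ are $r_1z_1^l(1+O(\Delta))$. Hence $a=O(r_1)$, $b^2=r_1z_1^2(1+O(\Delta))$ and $a'=z_1+O(\Delta)$. There is no tie, $s=O(r_1)$ and $s'=z_1+O(\Delta)$.

The second identity in \eqref{eq:gauss} gives $r_1(z_1-s')=O(s^2+r_2)$. The first one reads
\begin{equation}\label{eq:s}
s\,s'^2=\sum_{j\ge1}r_j(z_j-s)(z_j-s')^2 .
\end{equation}
The term $j=1$ is $O(s^4/r_1+r_2^2/r_1)=O(\Delta(|s|+r_2))$. The absolute values of the terms $j\ge3$ add up to $O(\Delta r_2)$. Therefore
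\[ s=r_2\,z_2(z_2-z_1)^2z_1^{-2}\,(1+O(\Delta)), \]
which is small and nonzero. By \eqref{eq:r}, the step multiplies $r_1$ by $O(r_2^2)$ and multiplies $w$ and $u$ by at most some $\theta<1$. This proves (a).

The factor which multiplies $w$ is also bounded below, and $\log\hat r_2=3\log r_2+O(1)$. Let $r_{2,k}$ be the value of $r_2$ after $k$ steps. Then $L(\mu)=-\frac12\lim3^{-k}\log r_{2,k}$ exists and $\log r_{2,k}=-2\cdot3^kL(\mu)+O(1)$. In particular $L(\mu)>0$ if $\Delta_0$ is small. Since $b^2$ is comparable to $r_1=r_2/w$, item (b) follows.

For (c), apply Lemma \ref{lemma:three}. The $d_j$, including that of the atom $0$, add up to zero by \eqref{eq:gauss}. Hence
\[ \dot s=\sum_{j\ge1}d_j\alpha_j,\qquad \hat\alpha_j=\alpha_j+\frac{2\dot s}s+\frac{2\dot s}{z_j-s}. \]
Up to a common factor $z_1^{-2}(1+O(\Delta))$, the $d_j$ with $j\ge1$ are the terms on the right of \eqref{eq:s}. So $d_2/s=1+O(\Delta)$, the other $|d_j/s|$ add up to $O(\Delta)$, and
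\[ \hat\alpha_j=\alpha_j+2\alpha_2+O(\Delta\|\alpha\|_\infty). \]
Along the orbit $\Delta$ decays geometrically. Thus the velocity after $k$ steps is $O(3^k\|\alpha\|_\infty)$, and the derivative of $3^{-k}\log r_{2,k}$ converges uniformly to $\alpha_2+O(\Delta\|\alpha\|_\infty)$. Every error term here is a linear form in $\alpha$, estimated by the $\ell^1$ norm of its coefficients. This proves (c).
\qed

\section{The iteration on infinite spectra}

A \textit{spectral function} is a meromorphic function $g$, real on the real line, such that $g'(\zeta)=\sum_j\xi_j(y_j-\zeta)^{-2}$ for some real \textit{poles} $y_j$ and positive \textit{weights} $\xi_j$. Notice that $\Im g(i)=\sum\xi_j/(1+y_j^2)$. Convergence of spectral functions will mean locally uniform convergence as maps to the Riemann sphere. By Hurwitz's theorem, it implies convergence of the poles and weights in bounded intervals, with no extra poles.

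Let $\omega_0=\omega(T_0)$ be the first shift and
\[ g_n(\zeta)=\bigl((H-\omega_0-\zeta/n)^{-1}\bigr)_{n,n}. \]
The poles and weights of $g_n$ are the atoms and $n$ times the masses of the spectral measure of $T_0$, written in the variable $y=n(\lambda-\omega_0)$. In this variable the first shift is $s_0=0$ and the bottom entries are $n\beta_{n,k}$. By \eqref{eq:step}, the measure after $k$ steps is
\begin{equation}\label{eq:muk}
\mu_k=\mathrm{const}\cdot\sum_j\frac{\xi_j}{\pi_k(y_j)^2}\,\delta_{y_j},\qquad \pi_k(y)=\prod_{i<k}(y-s_i).
\end{equation}

Let $\phi$ be a rational function which vanishes at infinity and has no pole in common with $g$. Define $\langle\phi\rangle$ as the sum of the residues of $\phi g$ at the poles of $\phi$. By partial fractions, $\langle\phi\rangle=\sum\xi_j\phi(y_j)$ if $g=g_n$, and also for any $g$ if $\phi=O(y^{-2})$. Being a contour integral, $\langle\phi\rangle$ is continuous in $g$ and $\phi$.

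For a spectral function $g$ with infinitely many poles and a sign $\sigma=\pm1$, define
\begin{equation}\label{eq:first}
s_0=0,\qquad b_1=g'(0)^{-1/2},\qquad s_1=\frac{g(0)+\sigma}{g'(0)} .
\end{equation}
For $k\ge2$, define $\mu_k$ by \eqref{eq:muk}, and compute $a_k,b_k,a_k'$ and the shift $s_k$ from the moments $\langle y^l/\pi_k^2\rangle/\langle1/\pi_k^2\rangle$, $l\le3$. These are ordinary moments, except for $k=2$, $l=3$. The pair $(g,\sigma)$ is \textit{regular} if no three poles are in arithmetic progression, no $s_k$ is a pole and no tie occurs.

\begin{prop}\label{prop:stable}
Let $(g,\sigma)$ be regular.
\begin{enumerate}[(a)]
\item For some $\kappa$ and some $K\ge3$, the measure $\mu_K$ is $\kappa$-separated at a pole, with $\Delta<\Delta_0$. Hence $\log(1/b_k)=3^kL+O(k)$, where $L=3^{-K}L(\mu_K)$.
\item If a sequence of matrices satisfies $g_n\to g$ and $H_{n,n}-\omega_0\to-\sigma$, then
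\[ \sqrt n\,\beta_{n,1}\to b_1,\qquad \sup_{k\ge2}\;3^{-k}\,\bigl|\log(n\beta_{n,k})-\log b_k\bigr|\to0 . \]
\end{enumerate}
\end{prop}

\proof
For $k\ge3$ the measure $\mu_k$ has finite fourth moment. By Lemma \ref{lemma:height}, $b_k\to0$ geometrically and $|a_{k+1}-a_k|\le(1+\sqrt2)b_k$. So $a_k$ and $s_k$ converge to a point $y_\ast$, and $\mu_k\to\delta_{y_\ast}$. The poles form a closed set, so $y_\ast$ is one of them.

The other poles lie at distinct distances from $y_\ast$, because there are no progressions. Thus the measures $\mu_k$ are $\kappa$-separated at $y_\ast$, with strict inequalities, for some $\kappa$. We have $r_1\to0$. Since $s_k\to y_\ast$, formula \eqref{eq:r} shows that $w$ and $u$ tend to zero too. This proves (a).

For (b), consider the finite matrix after one step. The unnormalized moments of order $0,1,2,3$ are
\[ g_n'(0),\qquad g_n(0),\qquad n,\qquad n^2(H_{n,n}-\omega_0). \]
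Hence $a=g_n(0)/g_n'(0)$, $b^2=n/g_n'(0)+O(1)$ and $a'-a=-\sigma n(1+o(1))$. It follows that $\sqrt n\,\beta_{n,1}\to b_1$ and that the shift is
\[ a-\frac{b^2}{a'-a}(1+o(1))\to s_1 . \]
By induction, using regularity and the continuity of $\langle\cdot\rangle$, the shifts converge to $s_k$ and $n\beta_{n,k}\to b_k$ for each $k\ge2$.

At time $K$, the poles with $|y|>R$ contribute $O(\Im g_n(i)/R)$ to $u$, uniformly in $n$. So $r_1$, $w$ and $u$ converge, and Proposition \ref{prop:tube} applies to the finite measures for large $n$, with the same $\kappa$. It gives numbers $L_n$ and a constant $C$ independent of $n$ such that
\[ \bigl|\log(1/(n\beta_{n,k}))-3^kL_n\bigr|\le Ck\qquad(k\ge K). \]
Taking $k$ large and fixed shows that $L_n\to L$, and the claim follows.
\qed

\section{The spectrum near an independent energy}

Fix $\sigma=\pm1$ and let $m=(-\sigma+i\sqrt3)/2$, the value at $\sigma$ of the Stieltjes transform of the semicircle law. Let $W$ be a Wigner matrix or its leading minor of order $n-1$, with eigenvalues $\lambda_j$ and orthonormal eigenvectors $v_j$. We use fixed energy universality \cite{BEYY}, which is uniform in the bulk, and two consequences of the local semicircle law \cite{EYY}.

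\begin{fact}\label{fact:rmt}
\begin{enumerate}[(a)]
\item If $E_n\to\sigma$, the point process $\{n(\lambda_j-E_n)\}$ converges in law to the $\mathrm{Sine}_1$ process of intensity $\sqrt3/(2\pi)$.
\item With probability tending to $1$, all coordinates of all $v_j$ are at most $n^{-1/4}$ in absolute value.
\item If $z_n\to\sigma$ and $\Im z_n\ge n^{-1/2}$, then $n^{-1}\tr(W-z_n)^{-1}\to m$ in probability.
\end{enumerate}
\end{fact}

The $\mathrm{Sine}_1$ process is stationary and symmetric under reflection. Its correlation functions are Pfaffians of a bounded kernel which tends to zero at infinity (\cite{Mehta}). So it is mixing, and almost surely it contains neither $0$ nor a three-term progression. Let $X^p$ be this process with independent marks distributed as $p\chi_1^2$. It is again stationary and mixing.

Let $x$ be a vector independent of $W$ whose coordinates are independent and share a subexponential law of mean $0$ and variance $p>0$. Put $y_j=n(\lambda_j-\sigma)$, $\xi_j=\langle x,v_j\rangle^2$ and
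\[ X_x(t)=\sum_j\delta_{(y_j-t,\,\xi_j)},\qquad f_x(\zeta)=\sum_j\frac{\xi_j}{y_j-\zeta}=\frac1n\,x^\ast(W-\sigma-\zeta/n)^{-1}x . \]
Call a sequence of random points $t_n$ \textit{typical} for $x$ if
\begin{enumerate}[(i)]
\item $X_x(t_n)$ converges in law to $X^p$;
\item $f_x(t_n+iR)\to pm$ in probability, when first $n\to\infty$ and then $R\to\infty$.
\end{enumerate}
Since $|f_x'(\zeta)|\le\Im f_x(\zeta)/\Im\zeta$, adding a tight sequence to $t_n$ does not affect (ii).

\begin{lemma}\label{lemma:cauchy}
Let $U_n$ be $\sqrt n$ times a standard Cauchy variable, independent of $W$ and $x$. Then $U_n$ is typical for $x$.
\end{lemma}

\proof
The positions converge by Fact \ref{fact:rmt}(a). Given $W$ and $U_n$, any bounded number of the sums $\langle x,v_j\rangle$ are asymptotically independent $N(0,p)$ variables, by Fact \ref{fact:rmt}(b) and Lindeberg's theorem. This gives (i).

Let $\zeta_n=i(\sqrt n+R)$ and $z_n=\sigma+\zeta_n/n$. Given $W$, the variable $f_x(\zeta_n)$ has mean $pn^{-1}\tr(W-z_n)^{-1}$, and its variance is at most a constant times
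\[ n^{-2}\tr|W-z_n|^{-2}=\frac{\Im\bigl(n^{-1}\tr(W-z_n)^{-1}\bigr)}{n\Im z_n}. \]
So $f_x(\zeta_n)\to pm$ in probability. Write $Z=f_x(U_n+iR)$. Averaging over $U_n$ is integration against the Poisson kernel, whence
\[ \EE[\Im Z\mid W,x]=\Im f_x(\zeta_n),\qquad \EE[e^{itZ}\mid W,x]=e^{itf_x(\zeta_n)}\quad(t>0). \]

On the other hand, $\Im Z$ is at least the sum of $\xi R/(y^2+R^2)$ over the points $(y,\xi)$ of $X_x(U_n)$ with $|y|\le R^2$. By (i) and the mean ergodic theorem, this sum tends to $p\sqrt3/2=p\Im m$ in the double limit. As the conditional mean of $\Im Z$ has the same limit, $\Im Z\to p\Im m$ in probability. The second identity now gives $\EE e^{it\Re Z}\to e^{itp\Re m}$ for all $t>0$, and (ii) follows.
\qed

\begin{lemma}\label{lemma:g}
Let $(y_j,\xi_j)$ be the points of $X^1$. The limit
\begin{equation}\label{eq:g}
g_\sigma(\zeta)=-\frac\sigma2+\lim_{R\to\infty}\sum_j\xi_j\left(\frac1{y_j-\zeta}-\frac{y_j}{y_j^2+R^2}\right)
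\end{equation}
exists in probability and is a spectral function. If $p=1$ and $t_n$ is typical for $x$, then $f_x(t_n+\cdot)$ converges in law to $g_\sigma$. Moreover, $-1/(\sigma+g_\sigma)$ has the same law as $g_\sigma$.
\end{lemma}

\proof
Write $f=f_x(t_n+\cdot)$. Let $G^{R,R'}$ be the right side of \eqref{eq:g} for a fixed $R$, with the sum restricted to $|y_j|\le R'$, and formed from the points of $X_x(t_n)$. For $|\zeta|\le R\le R'/2$, the omitted terms are $O(R\xi_j/y_j^2)$, so
\[ f(\zeta)-G^{R,R'}(\zeta)=\Re f(iR)+\frac\sigma2+O\left(\frac R{R'}\,\Im f(iR')\right). \]
By (ii), this is small in probability for large $R$, much larger $R'$ and large $n$. By (i), $G^{R,R'}$ converges in law to the same expression for $X^1$, jointly for different $R$ and $R'$.

For $X^1$ the full series converge, because $\sum\xi_j/(1+y_j^2)$ has finite mean, and changing $R$ changes them by a real constant. The estimate above, applied with $t_n=U_n$, shows that these constants form a Cauchy family in probability. It also shows that $f$ converges in law to $g_\sigma$ for any typical $t_n$.

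For the last claim, let $H$ belong to the Gaussian orthogonal ensemble, and consider the $(n,n)$ entry of $(H-\sigma-(U_n+\zeta)/n)^{-1}$. By orthogonal invariance, we may replace $e_n$ by $x/|x|$ for an independent Gaussian vector $x$. So this function converges in law to $g_\sigma$. By Schur's formula it also equals
\[ \bigl(H_{n,n}-\sigma-(U_n+\zeta)/n-f_x(U_n+\zeta)\bigr)^{-1}, \]
where now $W$ is the leading minor and $x/\sqrt n$ is the rest of the last column. This converges in law to $-1/(\sigma+g_\sigma)$.
\qed

Invariance properties related to the last claim appear in \cite{AW} and \cite{NV}.

\section{The spectrum near the first shift}

Write
\[ H=\begin{pmatrix}W&x/\sqrt n\\ x^\ast/\sqrt n&h\end{pmatrix},\qquad A=\frac{|x|^2-n}{\sqrt n},\qquad B=\frac{x^\ast Wx}{\sqrt n},\qquad D=\sqrt n\,h . \]
By Lindeberg's theorem, applied first given $x$, the triple $(A,B,D)$ converges in law. In the limit $B$ is $N(0,2)$ and independent of $D$.

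The trailing block of $T_0$ has $a=h$, $b^2=1+A/\sqrt n$ and $a'=B/(\sqrt n+A)$. Its eigenvalues are $\omega^\sigma=(a+a')/2+\sigma\sqrt{b^2+(a-a')^2/4}$, and expanding the root gives
\begin{equation}\label{eq:Y}
n(\omega^\sigma-\sigma)=Y+\Psi+o_P(1),
\end{equation}
where
\[ Y=\frac{\sqrt n}2(\sigma A+B+D),\qquad \Psi=-\frac{AB}2+\sigma\,\frac{(D-B)^2-A^2}8 . \]
The first shift is $\omega_0=\omega^{\sigma_n}$, where $\sigma_n$ is the sign of $a-a'$. With probability tending to $1$, this is the sign of $D-B$.

The point $Y$ ranges over about $\sqrt n$ eigenvalues and depends on both $W$ and $x$. We use some coordinates of $x$ to randomize $Y$ and the others to form the weights. Let $S$ be a random set, independent of $H$, which contains each index independently with probability $p\in(0,1)$. Let $x_S$ be $x$ with its coordinates outside $S$ set to zero; its coordinates have variance $p$. Let $\cF$ be the $\sigma$-field generated by $W$, $h$, $S$ and $x_S$. The following estimate is proved in the Appendix.

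\begin{lemma}\label{lemma:fourier}
There is an $\cF$-measurable function $\Theta$ such that, for all real $t$ and $t'$,
\[ \bigl|\EE[\exp(it\,x^\ast Wx+it'|x|^2)\mid\cF]\bigr|\le\Theta(t). \]
For each $M$ there is $c>0$ with $\EE\,\Theta(t)\le e^{-cnt^2}+O(n^{-5})$ for $|t|\le M$.
\end{lemma}

\begin{lemma}\label{lemma:Y}
The point $Y$ is typical for $x_S$, and $X_{x_S}(Y)$ is asymptotically independent of $(A,B,D)$.
\end{lemma}

\proof
By Esseen's concentration inequality (\cite{Petrov}, Chapter III) and Lemma \ref{lemma:fourier},
\[ \sup_t\PP(|Y-t|\le1\mid\cF)\le C\int_{-1}^1\Theta(t/2)\,dt=\frac\Gamma{\sqrt n},\qquad \EE\,\Gamma=O(1). \]
For an $\cF$-measurable function $\chi:\RR\to[0,1]$, let $\chi^\ast(t)=\sup_{|u|\le1}\chi(t+u)$. Then $\chi(Y)\le\int_{|t-Y|\le1}\chi^\ast(t)\,dt$. The density of $U_n$ is at least $c_K/\sqrt n$ for $|t|\le K\sqrt n+1$. Hence, for every $K$,
\begin{equation}\label{eq:transfer}
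\EE\chi(Y)\le\PP(|Y|>K\sqrt n)+\PP(\Gamma>K)+C_K\,\EE\chi^\ast(U_n).
\end{equation}
The first two terms are small for large $K$, uniformly in $n$. Taking $\chi(t)=\min(1,|f_{x_S}(t+iR)-pm|)$, we obtain (ii) from Lemma \ref{lemma:cauchy}.

For (i), let $\psi(y,\xi)\ge0$ be bounded and Lipschitz, and zero for large $|y|$. Let $\Phi(X)=\exp(-\int\psi\,dX)$ and $\varphi(t)=\Phi(X_{x_S}(t))-\EE\Phi(X^p)$. Laplace functionals and characteristic functions determine convergence in law. Since $D$ is $\cF$-measurable, it suffices to show that, for real $\alpha$ and $\gamma$,
\begin{equation}\label{eq:goal}
\EE\,\bigl|\EE[\varphi(Y)e^{i(\alpha A+\gamma B)}\mid\cF]\bigr|\to0 .
\end{equation}

Choose a Schwartz function $J$ whose Fourier transform equals $1$ on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. Put $J_r(t)=J(t/r)/r$ and, for $M\ge1$, split
\[ \varphi=(\varphi-\varphi*J_{1/M})+\varphi*J_M+\varphi*N,\qquad N=J_{1/M}-J_M . \]
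All three terms are bounded, uniformly in $n$ and $M$.

Within distance $1$ of $t$, the first term is $O((1+\nu(t))/M)$, where $\nu(t)$ is the number of $y_j$ within a fixed distance of $t$. The variables $\nu(U_n)$ are tight. The second term is Lipschitz with constant $O(1/M)$. By Lemma \ref{lemma:cauchy}, its value at $U_n$ converges in law to an average of $\Phi-\EE\Phi$ over translates of $X^p$, and this tends to zero as $M\to\infty$ by the mean ergodic theorem. So, by \eqref{eq:transfer}, the contribution of the first two terms to \eqref{eq:goal} vanishes when $n\to\infty$ and then $M\to\infty$.

The third term contributes $\int\varphi(y)q(y)\,dy$, where
\[ q(y)=\EE[N(Y-y)e^{i(\alpha A+\gamma B)}\mid\cF]. \]
The Fourier transform of $N$ is supported in $1/(2M)\le|t|\le M$. By Fourier inversion, $\sup|q|$ is at most a constant times the integral of $\Theta(t/2+\gamma/\sqrt n)$ over this set, so $\EE\sup|q|=O(n^{-5})$. Also
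\[ \EE\int_{|y|>2n}|q|\le\|N\|_1\,\PP(|Y|>n)+\int_{|t|>n}|N|\to0 . \]
Thus $\EE\|q\|_1\to0$ for each $M$, which proves \eqref{eq:goal}.
\qed

\begin{prop}\label{prop:local}
For each $\sigma=\pm1$, conditionally on $\sigma_n=\sigma$, the function $g_n$ converges in law to $g_\sigma$ and $H_{n,n}-\omega_0\to-\sigma$ in probability.
\end{prop}

\proof
We first extend Lemma \ref{lemma:Y} to the whole vector $x$. Take $p=1-\delta$ and apply the lemma both to $S$ and to its complement. The processes $X_x(Y)$ and $X_{x_S}(Y)$ have the same positions, and the square roots of their marks differ by at most those of $X_{x-x_S}(Y)$. The latter process converges to $X^\delta$. Letting $\delta\to0$, we see that $X_x(Y)$ converges to $X^1$, independently of $(A,B,D)$.

For (ii), color the indices independently and uniformly with three colors, and split $x=x^1+x^2+x^3$ accordingly. Since $f_x$ is quadratic in $x$,
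\[ f_x=\sum_{i<j}f_{x^i+x^j}-\sum_if_{x^i}. \]
Lemma \ref{lemma:Y} applies to each term, and the limits at $Y+iR$ add up to $2m-m=m$.

Now $\Psi$ is a function of $(A,B,D)$, and so is $\sigma_n$ with probability tending to $1$. Each value of $\sigma_n$ has positive limiting probability. As $X^1$ is stationary, \eqref{eq:Y} shows that $t_n=n(\omega_0-\sigma)$ is typical for $x$, conditionally on $\sigma_n=\sigma$. Also $h-\omega_0\to-\sigma$. By Schur's formula,
\[ g_n(\zeta)=\bigl(h-\omega_0-\zeta/n-f_x(t_n+\zeta)\bigr)^{-1}, \]
and Lemma \ref{lemma:g} completes the proof.
\qed

\section{Universality of the deflation time}

Let $b_k$ and $L$ be the quantities which Section 4 attaches to $(g_\sigma,\sigma)$. We must check that they are defined.

\begin{prop}\label{prop:atoms}
The pair $(g_\sigma,\sigma)$ is almost surely regular. The laws of $L,b_1,b_2,\ldots$ have no atoms, and their joint law does not depend on $\sigma$.
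\end{prop}

\proof
Condition on the poles, which almost surely contain neither $0$ nor a progression. The weights are independent and have densities. By \eqref{eq:g}, $g_\sigma(\zeta)-\xi_j/(y_j-\zeta)$ does not depend on $\xi_j$, so we may vary one weight and freeze the others.

Suppose a quantity $V$ is locally $C^1$ in each weight on the set where it is defined, and at each point has some nonzero partial derivative. On a line parallel to the $\xi_j$-axis, the points where $V=c$ and $\partial V/\partial\xi_j\ne0$ are isolated. By Fubini's theorem and a union over $j$, we get $\PP(V=c)=0$ for every $c$. This applies at once to $b_1$.

Assume inductively that the steps before time $k$ almost surely meet no tie and no pole. We apply the remark to the shift $s_k$, and for $k\ge2$ to $b_k^2$ and to the third central moment of $\mu_k$, which vanishes exactly at a tie. The third moment is treated before the shift, so that ties are already excluded when we differentiate $s_k$.

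When $\log\xi_j$ moves at unit speed, the logarithmic derivatives of the masses at time $k$ are
\[ \eta_l=\delta_{jl}+\sum_{1\le i<k}\frac{2\dot s_i}{y_l-s_i}. \]
The derivative of each of our quantities is a linear form in $\eta$. Its coefficients are $\xi_l/\pi_k(y_l)^2$ times the values of a nonzero polynomial, so they are not all zero.

We pull this form back to time $1$, one step at a time. Lemma \ref{lemma:three} applies at the times $i\ge2$. At time $1$, differentiating \eqref{eq:first} gives \eqref{eq:tangent} with $d_l=\xi_l(y_l-s_1)/(y_l^2g_\sigma'(0))$, so its conclusion holds there too. All coefficients involved are $O(\xi_l/|y_l|)$, and they are paired with sequences which are $O(1/|y_l|)$, so the series converge absolutely. The pulled back form is nonzero, and its coefficients are the partial derivatives with respect to the $\log\xi_j$.

Hence, almost surely, there is no tie at time $k$ and $s_k$ avoids the countably many poles. Also $b_k$ has no atoms. This completes the induction.

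Propositions \ref{prop:stable}(a) and \ref{prop:tube}(c) show that $L$ is locally $C^1$ in each weight. Its derivative is a nonzero form, with summable coefficients, in the $\eta_l$ at time $K$. The same pull back shows that $L$ has no atoms.

Finally, by \eqref{eq:g}, the function $-g_\sigma(-\zeta)$ has the law of $g_{-\sigma}$. This reflection changes the signs of all shifts and preserves every $b_k$.
\qed

\noindent{\bf Proof of Theorem \ref{theo:orbit}: }
By Proposition \ref{prop:local} and Skorokhod's representation theorem, we may assume that $(g_n,\sigma_n,H_{n,n}-\omega_0)$ converges almost surely to $(g_\sigma,\sigma,-\sigma)$, for a random sign $\sigma$. The numbers $\beta_{n,k}$ are determined by $g_n$. Now apply Propositions \ref{prop:atoms} and \ref{prop:stable}.
\qed

\noindent{\bf Proof of Theorem \ref{theo:time}: }
Use the coupling of Theorem \ref{theo:orbit}. Since $\beta_{n,0}\to1$, deflation at time $0$ has vanishing probability. Since $b_1$ has no atoms, the probability that the two deflation tests disagree at time $1$ tends to zero, uniformly in $\eps$.

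Let $t=\log(1/(n\eps))$ and $\delta>0$. Outside an event which does not depend on $\eps$ and has vanishing probability, a disagreement at a time $k\ge2$ requires
\begin{equation}\label{eq:close}
|\log(1/b_k)-t|\le3^k\delta .
\end{equation}
We must show that the probability that \eqref{eq:close} holds for some $k$ tends to zero with $\delta$, uniformly in $t$. First,
\begin{equation}\label{eq:Lclose}
\lim_{\delta'\to0}\;\sup_t\;\PP\bigl(|L-3^{-k}t|\le2\delta'\text{ for some }k\bigr)=0 .
\end{equation}
Indeed, if $L\in[\ell,1/\ell]$ and $\delta'<\ell/4$, then only $O(1+\log(1/\ell))$ values of $k$ can occur for a given $t$, and $L$ has no atoms.

Fix a small $\delta'$. Choose $K$ such that, with probability close to $1$,
\begin{equation}\label{eq:late}
|3^{-k}\log(1/b_k)-L|\le\delta'\qquad\text{for all }k>K .
\end{equation}
For $\delta\le\delta'$, the times $k>K$ in \eqref{eq:close} are then controlled by \eqref{eq:Lclose}. For each $k\le K$, the probability of \eqref{eq:close} tends to zero with $\delta$, uniformly in $t$, because $b_k$ has no atoms.
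\qed

\noindent{\bf Proof of Theorem \ref{theo:L}: }
Now $t=\log(1/(n\eps_n))\to\infty$. Choose $\delta'$ and $K$ as above. With probability tending to $1$, both $\tau_n^\ast(\eps_n)>K$ and $3^KL<t$. If \eqref{eq:late} holds and the event in \eqref{eq:Lclose} fails, then for $k>K$ the conditions $b_k\le n\eps_n$ and $3^kL\ge t$ are equivalent. So $\tau_n^\ast(\eps_n)=\lceil\log_3(t/L)\rceil$ with probability tending to $1$, and Theorem \ref{theo:time} applies.
\qed

\section{Two counterexamples}

The bound $\eps\le1/2$ in Theorem \ref{theo:time} can be replaced by any bound less than $1$, with the same proof, but not by $\eps\le1$. For a matrix of random signs, $\beta_{n,0}^2=(n-1)/n$, so $\tau_n(1)=0$ always. For Gaussian entries, $\PP(\tau_n(1)=0)\to1/2$.

In the experiments of \cite{PDM}, the normalized deflation time also appears not to depend on $n$ or $\eps$. In our setting this cannot be exact in the limit. Fix $r\in\RR$, let $k_n\to\infty$ be integers and take $\eps_n=\exp(-3^{k_n+r})/n$. By Theorem \ref{theo:L}, $\tau_n(\eps_n)-k_n$ converges in law to $\lceil r-\log_3L\rceil$. The distribution function of this variable at $0$ is $\PP(L\ge3^r)$, which takes every value in $(0,1)$ as $r$ varies. The distribution function of a single lattice law takes only countably many values. So these limits are not affine images of one law: the fluctuations are the same for all ensembles, but oscillate periodically in $\log_3\log(1/(n\eps))$.

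\section{Appendix: Proof of Lemma \ref{lemma:fourier}}

We use the classical symmetrization argument for quadratic forms (see \cite{Gotze}). Split the complement of $S$ into two halves $I$ and $I'$. Outside an event of exponentially small probability, both have at least $cn$ elements. Given $\cF$, the exponent $t\,x^\ast Wx+t'|x|^2$ is the sum of a function of $x_I$, a function of $x_{I'}$ and the term $2t\sum_{i\in I,\,j\in I'}x_iW_{i,j}x_j$.

Let $x'$ be an independent copy of $x$, and let $\phi$ be the characteristic function of a coordinate. Apply the Cauchy--Schwarz inequality in $x_I$, expand the square using $x'$, and then integrate in $x_I$. The squared modulus of the conditional expectation is at most
\[ \Theta(t)^2=\EE\Bigl[\;\prod_{i\in I}|\phi(2t\gamma_i)|\Bigm|\cF\Bigr],\qquad \gamma_i=\sum_{j\in I'}W_{i,j}(x_j-x_j'). \]

With probability $1-O(n^{-10})$, we have $|x_j-x_j'|\le n^{1/4}$ for all $j$, and $n^{-1}\sum_{j\in I'}(x_j-x_j')^2$ lies between two positive constants. Condition on such $S$, $x$ and $x'$. The $\gamma_i$ are then independent. By the Berry--Esseen theorem, their distribution functions are uniformly close to centered Gaussian ones, with variances bounded above and below.

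Choose $u_0>0$ such that $|\phi(u)|\le1-u^2/4$ for $|u|\le u_0$. For large $n$, each $|\gamma_i|$ lies in $[u_0/(4M),u_0/(2M)]$ with probability bounded below. Hence $\EE|\phi(2t\gamma_i)|\le1-ct^2$ for $|t|\le M$, with $c=c(M,p)>0$. Taking the product over $i\in I$ gives $\EE\,\Theta(t)^2\le e^{-cnt^2}+O(n^{-10})$ for a smaller $c$, and the lemma follows from Jensen's inequality.
\qed

\end{document}
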